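\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Transversal numbers of simplicial complexes embedded in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Tur\'an's problem, up to a logarithmic factor, for sparse simplicial complexes linearly embedded in $\R^3$: the largest independent set can be essentially as small as in an abstract hypergraph with the same numbers of vertices and edges. When the facets are required to be almost disjoint, our bound is sharp up to a constant factor. In particular, we construct $n$-vertex complexes of triangles and of tetrahedra in $\R^3$ with transversal numbers at least $n-n^{11/12+o(1)}$ and $n-n^{14/15+o(1)}$, respectively. Their weak chromatic numbers thus grow polynomially; the best published lower bounds were $\Omega(\log n/\log\log n)$ for triangles and $3$ for tetrahedra. The results extend to all higher dimensions, and they yield geodesic $3$-spheres whose weak chromatic numbers grow polynomially.
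\end{abstract}

\section{Introduction}
This paper concerns transversal numbers of pure simplicial complexes that can be drawn with flat faces in $\R^3$, or more generally in $\R^d$. We show that, for a polynomial range of the number of facets, the existence of such a drawing has almost no effect on how large the transversal number can be.

Let $\Delta$ be a pure simplicial complex with $n$ vertices. A set of vertices is a {\em transversal} if it meets every facet, and it is {\em independent} if it contains no facet. We write $T(\Delta)$ for the smallest size of a transversal, $\tau(\Delta)=T(\Delta)/n$ for the transversal ratio, and $\alpha(\Delta)=n-T(\Delta)$ for the largest size of an independent set. The {\em weak chromatic number} $\chi_w(\Delta)$ is the least number of independent sets that cover the vertices.

Tur\'an asked for the largest transversal number of a uniform hypergraph with given numbers of vertices and edges. Novik and Zheng \cite{NZ} took up this question for complexes with geometric or topological structure, among them pseudomanifolds, spheres, and polytopes. Heise, Panagiotou, Pikhurko, and Taraz \cite{HPPT} studied weak colorings of linearly embedded complexes as a higher-dimensional version of the Four Color Problem. The two lines of research meet in the following problem.

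\begin{problem}\label{prob:main}
Let $3\leq k\leq d+1$. How large can $T(\Delta)$ and $\chi_w(\Delta)$ be if $\Delta$ is a pure $(k-1)$-dimensional complex with $n$ vertices and at most $m$ facets that embeds linearly in $\R^d$?
\end{problem}

For $d=2$, the Four Color Theorem gives $\chi_w\leq 2$ and $\tau\leq 1/2$. For $d=3$, the published bounds are far apart. In the case of triangles, the largest weak chromatic number is $\Omega(\log n/\log\log n)$ and $O(n^{1/2})$ \cite{HPPT}. In the case of tetrahedra, it is at least $3$ \cite{LN} and $O(n^{1/3})$ \cite[Section 6]{BDL}. Lee and Nevo \cite{LN} proved that $\chi_w$ is unbounded whenever $3\leq k\leq d$, and asked whether this remains true for $k=d+1$. Dobbins and Lee \cite{DL} recently constructed simplicial polytopes of every dimension at least $5$ with transversal ratios tending to $1$. This answers the question of Lee and Nevo for $d\geq 4$. Their proof rests on the density Hales--Jewett theorem, so the growth it gives is extremely slow, and, as they point out, their method does not reach $\R^3$.

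Our results hold for all $d\geq 3$ and $3\leq k\leq d+1$.
\begin{enumerate}
\item If $m/n$ is large and $m\leq n^{1+\frac{k-1}{3k+3}}$, then the smallest value of $\alpha(\Delta)$ in Problem \ref{prob:main} is $n(n/m)^{1/(k-1)}$, up to a factor of $O\big((\ln(m/n))^{1/(k-1)}\big)$. For complexes in which any two facets share at most one vertex, we determine the smallest value up to a constant factor. See Theorem \ref{thm:main} and Corollary \ref{cor:turan}.
\item There are embedded complexes with $T(\Delta)\geq n-n^{1-\frac{1}{3k+3}+o(1)}$ and $\chi_w(\Delta)\geq n^{\frac{1}{3k+3}-o(1)}$; see Corollary \ref{cor:poly}. Hence the largest weak chromatic number is polynomial in $n$ in every case of Problem \ref{prob:main} other than the planar one. This includes the remaining case $d=3$ of the question of Lee and Nevo.
\item There are geometric triangulations of a tetrahedron, and geodesic $3$-spheres, with $n$ vertices and $\chi_w\geq n^{1/55}$; see Theorem \ref{thm:spheres}.
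\end{enumerate}

The constructions in \cite{LN} place the vertices on the moment curve. In $\R^3$, no such construction can require more than $O(\log n)$ colors (Proposition \ref{prop:moment}). We instead start with a box of lattice points and with lines whose {\em directions} lie on a parabola, and we choose a random $k$-set on each line. The resulting segments cross one another many times. The main observation is that a single quadratic perturbation of $\R^3$ removes all of the crossings at once (Theorem \ref{thm:bend}).

Several ingredients have precedents. Dobbins and Lee \cite{DL} also bend lines into parabolas; they do so in the plane, and then separate the parabolas by the Veronese map into $\R^5$. Our configuration of lines is an integer version of Wenger's \cite{Wenger}. Making an independent random choice inside each line of an incidence structure is a familiar device in Ramsey theory; see \cite{DR,MV}.

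Our results have two limitations. The exponents in item 2 do not match the upper bounds quoted above, and the construction does not produce $4$-polytopes.

Section 2 fixes notation and recalls the bounds that hold for abstract hypergraphs. Section 3 contains the geometric part of the argument. In Section 4, we carry out the random construction and derive items 1 and 2. Section 5 treats triangulations and spheres, and Section 6 lists some open problems.

\section{Preliminaries}
\subsection{Hypergraphs and linear embeddings}
We identify a pure $(k-1)$-dimensional complex with the $k$-uniform hypergraph of its facets. A hypergraph is allowed to have isolated vertices, but a pure complex is not. The {\em degree} of a vertex is the number of edges containing it. A hypergraph is {\em almost disjoint} if any two of its edges share at most one vertex. (Such hypergraphs are often called linear; we reserve that word for embeddings.) If $k\geq 3$, then every ridge of an almost disjoint complex lies in a single facet, so the complex is a pseudomanifold in the sense of \cite{NZ}.

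A {\em linear embedding} of a complex $\Delta$ in $\R^d$ is an injective map $\varphi:V(\Delta)\to\R^d$ that sends each facet to an affinely independent set and satisfies
\begin{equation}\label{eq:embed}
\conv\,\varphi(F)\cap\conv\,\varphi(G)=\conv\,\varphi(F\cap G)
\end{equation}
for all facets $F$ and $G$. We will verify this condition by exhibiting separating hyperplanes.

\begin{definition}
Let $H=(V,E)$ be an almost disjoint hypergraph. A map $\varphi:V\to\R^d$ {\em separates} $H$ if, for every two distinct edges $F$ and $G$, there is an affine function $h$ on $\R^d$ such that $h\circ\varphi$ is positive on $F\setminus G$, negative on $G\setminus F$, and zero on $F\cap G$.
\end{definition}

\begin{lemma}\label{lem:generic}
Let $d\geq 3$ and $k\leq d+1$, and let $H$ be an almost disjoint $k$-uniform hypergraph. If some map into $\R^3$ separates $H$, then the complex generated by the edges of $H$ has a linear embedding in $\R^d$ that separates $H$.
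\end{lemma}
\begin{proof}
Regard $\R^3$ as a subspace of $\R^d$, and extend the affine functions to $\R^d$. Every sufficiently small perturbation $\varphi'$ of a separating map is again separating: if $F\cap G=\emptyset$, the function $h$ still works, and if $F\cap G=\{v\}$, then $h-h(\varphi'(v))$ works. We may therefore assume that the points $\varphi'(v)$ are distinct and in general position. Since $k\leq d+1$, each edge is then mapped to an affinely independent set. Finally, the function that separates $F$ from $G$ is nonnegative on $\conv\,\varphi'(F)$ and nonpositive on $\conv\,\varphi'(G)$, and on either set it vanishes only on $\conv\,\varphi'(F\cap G)$. This gives \eqref{eq:embed}.
\end{proof}

\subsection{Independent sets and asymptotic notation}
Throughout, $[N]=\{1,\dots,N\}$, and the constants implicit in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ depend only on $k$. Every hypergraph $H$ with $n$ vertices satisfies $\chi_w(H)\geq n/\alpha(H)$. We use the following known results only to show that our construction is optimal.

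\begin{theorem}\label{thm:known}
Fix $k\geq 3$. Let $H$ be a $k$-uniform hypergraph with $n$ vertices, and let $D\geq 2$.
\begin{enumerate}
\item {\rm\cite{Spencer}} If the average degree of $H$ is at most $D$, then $\alpha(H)\geq(1-1/k)\,nD^{-1/(k-1)}$.
\item {\rm\cite{DLR,FM}} If $H$ is almost disjoint and all of its degrees are at most $D$, then
\[
\alpha(H)=\Omega\left(n\Big(\frac{\ln D}{D}\Big)^{\frac1{k-1}}\right)
\quad\text{and}\quad
\chi_w(H)=O\left(\Big(\frac{D}{\ln D}\Big)^{\frac1{k-1}}\right).
\]
\end{enumerate}
\end{theorem}

\section{Bending a configuration of lines}
In this section, we show that collinear sets in $\R^3$ can be separated simultaneously, provided that the directions of their lines lie on a parabola. For $j\in\R$, let
\[
u_j=(1,j,j^2)\qquad\text{and}\qquad u_j'=(0,1,2j).
\]
Thus $u'_j$ is the tangent vector to the parabola $j\mapsto u_j$. A direct computation shows that
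\begin{equation}\label{eq:det}
\det(u_i,u_j,u_j')=(j-i)^2\qquad\text{and}\qquad\det(u_i,u_j,u_i')=-(j-i)^2.
\end{equation}
In other words, for $i\neq j$, the two tangent vectors point to opposite sides of the plane spanned by $u_i$ and $u_j$. The map defined next bends every line of direction $u_j$ toward $u_j'$.

\begin{definition}
A line in $\R^3$ is {\em admissible} if it is parallel to $u_j$ for some $j$. For $\eps>0$, define $\Phi_\eps:\R^3\to\R^3$ by
\[
\Phi_\eps(x,y,z)=(x,\;y+\eps x^2,\;z+2\eps xy).
\]
\end{definition}

\begin{theorem}\label{thm:bend}
Let $H$ be a hypergraph whose vertex set is a finite subset of $\R^3$. Assume that each edge of $H$ lies on an admissible line, and that different edges lie on different lines. Then $H$ is almost disjoint, and $\Phi_\eps$ separates $H$ for all sufficiently small $\eps>0$.
\end{theorem}
\begin{proof}
Two different lines have at most one common point, so $H$ is almost disjoint. As there are finitely many pairs of edges, it is enough to treat one pair $F,G$ for all small $\eps$. Let $\ell_F$ and $\ell_G$ be their lines.

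If $\ell_F\cap\ell_G=\emptyset$, then $\conv\,F$ and $\conv\,G$ are disjoint compact convex sets. Some affine function is therefore positive on $F$ and negative on $G$. For small $\eps$, it is also positive on $\Phi_\eps(F)$ and negative on $\Phi_\eps(G)$.

Assume now that the lines meet at a point $p=(a,b,c)$, which need not be a vertex of $H$. Then $\ell_F=p+\R u_j$ and $\ell_G=p+\R u_i$ for some $i\neq j$. For $s\in\{i,j\}$, put
\[
u_s^\eps=u_s+\eps\,(0,\;2a,\;2b+2as).
\]
Expanding the definition of $\Phi_\eps$, we find that for all $t\in\R$,
\begin{equation}\label{eq:parabola}
\Phi_\eps(p+tu_s)=\Phi_\eps(p)+t\,u_s^\eps+\eps t^2\,u_s'.
\end{equation}
Consider the affine function $h(w)=\det\big(u_i^\eps,\,u_j^\eps,\,w-\Phi_\eps(p)\big)$. By \eqref{eq:parabola},
\[
h\big(\Phi_\eps(p+tu_s)\big)=\eps t^2\,\det(u_i^\eps,u_j^\eps,u_s')\qquad\text{for } s\in\{i,j\}.
\]
As $\eps\to0$, the determinant on the right tends to $\det(u_i,u_j,u_s')$. Hence, by \eqref{eq:det}, for all small $\eps$ it is positive when $s=j$ and negative when $s=i$. It follows that $h\circ\Phi_\eps$ is positive on $\ell_F\setminus\{p\}$, negative on $\ell_G\setminus\{p\}$, and zero at $p$.

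If $p$ belongs to both $F$ and $G$, or to neither, then $h$ is the required function. If $p$ belongs only to $F$, add a small positive constant to $h$. If $p$ belongs only to $G$, subtract one.
\end{proof}

\begin{remark}
By \eqref{eq:parabola}, the image of an admissible line is a parabola when $\eps$ is small. An edge of size $k$ thus becomes the vertex set of a convex $k$-gon, and any two of these polygons are disjoint or meet in a single common vertex. For triangles, such families were studied by K\'arolyi and Solymosi \cite{KS}.
\end{remark}

\section{Transversal numbers of embedded complexes}
We now apply Theorem \ref{thm:bend} to a random hypergraph on a box of lattice points. The box is chosen so that, in each of many admissible directions, it is covered by few lines. Every large subset then has many collinear $k$-tuples in each of these directions.

\begin{proposition}\label{prop:random}
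Let $k\geq 3$ and $L\geq 8k$ be integers. There is an almost disjoint $k$-uniform hypergraph $H_L=(V,E)$ that is separated by a map into $\R^3$ and has the following properties:
\begin{enumerate}
\item $1\leq |V|\leq 64L^{3k+3}(\ln L)^3$;
\item every vertex has degree at most $32kL^{k-1}\ln L$;
\item $\alpha(H_L)\leq 16k|V|/L$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $r=\lceil 3L^k\ln L\rceil$, so that $r\leq 4L^k\ln L$. Define
\[
X=[L]\times[Lr]\times[Lr^2]\subset\R^3\qquad\text{and}\qquad N=|X|=L^3r^3.
\]
For $j\in[r]$, let $\mathcal L_j$ be the set of lines of direction $u_j$ that meet $X$. Each of them contains at most $L$ points of $X$, because these points have distinct first coordinates. The line of direction $u_j$ through $(x,y,z)$ is determined by the pair $(y-jx,\,z-j^2x)$. On $X$, the first entry of this pair takes fewer than $2Lr$ values and the second takes fewer than $2Lr^2$ values. Consequently,
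\begin{equation}\label{eq:lines}
|\mathcal L_j|\leq 4L^2r^3=4N/L.
\end{equation}

For each line $\ell\in\mathcal L_1\cup\dots\cup\mathcal L_r$ with $|\ell\cap X|\geq k$, choose a $k$-subset $F_\ell$ of $\ell\cap X$ uniformly at random, independently of the other choices. Let $H$ be the hypergraph on $X$ whose edges are the sets $F_\ell$. By Theorem \ref{thm:bend}, whatever the outcome, $H$ is almost disjoint and is separated by a map into $\R^3$.

Let $s=8kN/L$; this is an integer not exceeding $N$. Fix a set $S\subseteq X$ of size $s$. Write $\pi_\ell$ for the probability that $F_\ell\subseteq S$, with $\pi_\ell=0$ if $|\ell\cap X|<k$. Since $\binom{x}{k}\geq x-k$ for all integers $x\geq0$, and since $\ell\cap X$ has at most $L^k$ subsets of size $k$, we have
\[
\pi_\ell\geq\frac{|S\cap\ell|-k}{L^k}.
\]
The lines of $\mathcal L_j$ partition $X$. Thus, by \eqref{eq:lines},
\[
\sum_{\ell\in\mathcal L_j}\pi_\ell\geq\frac{s-4kN/L}{L^k}=\frac{s}{2L^k}.
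\]
The probability that $S$ is independent is therefore
\[
\prod_\ell(1-\pi_\ell)\leq\exp\Big(-\sum_\ell\pi_\ell\Big)\leq\exp\Big(-\frac{rs}{2L^k}\Big)\leq L^{-3s/2}.
\]
On the other hand, the number of choices for $S$ is $\binom Ns\leq(eN/s)^s<L^s$. Hence we can fix an outcome with $\alpha(H)<s$.

By \eqref{eq:lines}, $H$ has at most $4rN/L$ edges, so its average degree is at most $4kr/L\leq16kL^{k-1}\ln L$. At least half of the points of $X$ have degree at most twice this bound. Let $V$ be the set of such points, and let $H_L$ be the hypergraph that $H$ induces on $V$. Property 2 holds by construction. Property 1 follows from $N/2\leq|V|\leq N=L^3r^3$, and property 3 from $\alpha(H_L)\leq\alpha(H)<8kN/L$.
\end{proof}

Taking disjoint copies of $H_L$ leads to our main result.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and $3\leq k\leq d+1$. For every sufficiently large $D$ and every integer $n\geq D^{\frac{3k+3}{k-1}}$, there is an almost disjoint pure $(k-1)$-dimensional complex $\Delta$ with $n$ vertices and all degrees at most $D$ that embeds linearly in $\R^d$ and satisfies
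\[
T(\Delta)=n-\Theta\left(n\Big(\frac{\ln D}{D}\Big)^{\frac1{k-1}}\right)
\quad\text{and}\quad
\chi_w(\Delta)=\Theta\left(\Big(\frac{D}{\ln D}\Big)^{\frac1{k-1}}\right).
\]
\end{theorem}
\begin{proof}
Let $L$ be the largest integer with $32kL^{k-1}\ln L\leq D$. Then $L=\Theta\big((D/\ln D)^{1/(k-1)}\big)$, and $L\geq 8k$ when $D$ is large. Let $H_L=(V,E)$ be as in Proposition \ref{prop:random}. Its degrees are at most $D$. Since $L^{k-1}\leq D$,
\[
|V|\leq 64L^6\big(L^{k-1}\ln L\big)^3\leq\frac{64}{(32k)^3}\,D^{\frac6{k-1}+3}\leq\frac n2\leq n-2k^2.
\]
Write $n-2k^2=q|V|+q'$ with $q\geq1$ and $0\leq q'<|V|$. Let $H'$ be the disjoint union of $q$ copies of $H_L$ and of the hypergraph induced on any $q'$ vertices of one further copy. Then
\[
\alpha(H')\leq(q+1)\cdot\frac{16k|V|}{L}\leq\frac{32kn}{L}.
\]

Add $2k^2$ new isolated vertices to $H'$. Every integer that is at least $2k^2$ is a nonnegative integer combination of the coprime numbers $k$ and $2k-1$. We can thus partition the set of all isolated vertices into blocks of sizes $k$ and $2k-1$. Turn each block of size $k$ into an edge, and cover each block of size $2k-1$ by two edges with one common vertex. The result is an almost disjoint pure complex $\Delta$ with $n$ vertices and all degrees at most $D$.

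Each connected component of $\Delta$ embeds linearly in $\R^d$. This is clear for the blocks, and it follows from Lemma \ref{lem:generic} for the other components. Placing the components far apart gives a linear embedding of $\Delta$. Finally,
\[
\alpha(\Delta)\leq\alpha(H')+2k^2=O(n/L),\qquad\text{and so}\qquad\chi_w(\Delta)\geq n/\alpha(\Delta)=\Omega(L).
\]
The reverse inequalities are part 2 of Theorem \ref{thm:known}.
\end{proof}

To restate this in terms of Problem \ref{prob:main}, let $g(n,m)$ be the largest transversal number of a pure $(k-1)$-dimensional complex with $n$ vertices and at most $m$ facets that embeds linearly in $\R^d$. Let $g^*(n,m)$ be the same maximum taken over almost disjoint complexes.

\begin{corollary}\label{cor:turan}
Let $d\geq3$ and $3\leq k\leq d+1$. If $D=m/n$ is sufficiently large and $D\leq n^{\frac{k-1}{3k+3}}$, then
\[
g^*(n,m)=n-\Theta\left(n\Big(\frac{\ln D}{D}\Big)^{\frac1{k-1}}\right)
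\quad\text{and}\quad
g^*(n,m)\leq g(n,m)\leq n-\Omega\left(nD^{-\frac1{k-1}}\right).
\]
\end{corollary}
\begin{proof}
The complex of Theorem \ref{thm:main} has at most $Dn/k\leq m$ facets, which gives the lower bound on $g^*$. Any complex with at most $m$ facets has average degree at most $kD$, so part 1 of Theorem \ref{thm:known} gives the upper bound on $g$. For the upper bound on $g^*$, apply part 2 of that theorem to the hypergraph induced on the vertices of degree at most $2kD$; there are at least $n/2$ such vertices.
\end{proof}

In $\R^3$, the corollary covers $m\leq n^{7/6}$ for triangles and $m\leq n^{6/5}$ for tetrahedra. Setting $D=n^{\frac{k-1}{3k+3}}$ in Theorem \ref{thm:main} gives the following bounds in terms of $n$ alone.

\begin{corollary}\label{cor:poly}
Let $d\geq3$ and $3\leq k\leq d+1$. For all sufficiently large $n$, there is a $(k-1)$-dimensional pseudomanifold $\Delta$ with $n$ vertices that embeds linearly in $\R^d$ and satisfies
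\[
\tau(\Delta)\geq1-O\left(n^{-\frac1{3k+3}}(\ln n)^{\frac1{k-1}}\right)
\quad\text{and}\quad
\chi_w(\Delta)=\Omega\left(n^{\frac1{3k+3}}(\ln n)^{-\frac1{k-1}}\right).
\]
\end{corollary}

We end the section by showing that polynomial growth is impossible on the moment curve $\{(t,t^2,t^3):t\in\R\}$. In particular, it is impossible for triangulations of cyclic $3$-polytopes without additional vertices, such as those used in \cite[Section 5]{NZ}.

\begin{proposition}\label{prop:moment}
Let $\Delta$ be a pure complex of dimension $2$ or $3$ that is linearly embedded in $\R^3$ with its $n$ vertices on the moment curve. Then $\chi_w(\Delta)\leq24\lceil\log_2n\rceil$.
\end{proposition}
\begin{proof}
Label the vertices $1,\dots,n$ in their order along the curve. The Radon partition of five points on the curve is alternating. Hence $\Delta$ cannot contain a triangle $\{x,y,z\}$ and an edge $\{x',y'\}$ with $x<x'<y<y'<z$.

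For each triangle $x<y<z$ of $\Delta$, mark $xy$ as a {\em left edge} if $y-x\leq z-y$, and otherwise mark $yz$ as a {\em right edge}. Fix a power of two $\lambda<n$, and consider two left edges $xy$ and $x'y'$ that have lengths in $[\lambda,2\lambda)$ and cross, say $x<x'<y<y'$. Let $\{x,y,z\}$ be a triangle that marked $xy$ as a left edge. By the previous paragraph, $y'\geq z\geq y+\lambda$. Also, $y'-y<y'-x'<2\lambda$. Therefore $\lfloor y'/\lambda\rfloor-\lfloor y/\lambda\rfloor\in\{1,2\}$.

It follows that the left edges $xy$ with lengths in $[\lambda,2\lambda)$ and with a given value of $\lfloor y/\lambda\rfloor$ modulo $3$ do not cross, and so they form an outerplanar graph. The right edges are handled symmetrically. Thus the graph of all marked edges is a union of $6\lceil\log_2n\rceil$ outerplanar graphs, and each of its nonempty subgraphs has average degree less than $24\lceil\log_2n\rceil$. It can therefore be properly colored with $24\lceil\log_2n\rceil$ colors. No triangle, and hence no facet, is then monochromatic.
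\end{proof}

\section{Triangulations and geodesic spheres}
We now fill the gaps between the tetrahedra. A simplicial $3$-sphere is {\em geodesic} if it is the complex of a complete simplicial fan in $\R^4$. Boundary complexes of simplicial $4$-polytopes are examples.

Extending an embedded complex to a triangulation without subdividing it is a classical topic; see \cite{Bing,AP}. We need a polynomial bound on the number of new vertices, and in our situation such a bound has a short proof.

\begin{lemma}\label{lem:extend}
Let $\Delta$ be an almost disjoint pure $3$-dimensional complex with $m$ facets, linearly embedded in $\R^3$ by a separating map. Then $\Delta$ is a subcomplex of a geometric triangulation of a tetrahedron with $O(m^3)$ vertices.
\end{lemma}
\begin{proof}
We identify the facets of $\Delta$ with geometric tetrahedra, and begin by enlarging them slightly. For a facet $F$ with centroid $o$ and an edge $e$ of $F$ with midpoint $z_e$, let $p_e=z_e+\delta(z_e-o)$, where $\delta>0$ is small. Let $F^+$ be the convex hull of $F$ and the six points $p_e$.

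A function that separates $F$ from another facet is positive at each $z_e$, and hence, for small $\delta$, at each $p_e$. Thus $F^+\cap G^+=F\cap G$ for distinct facets $F$ and $G$. For small $\delta$, the vertices of $F$ are also vertices of $F^+$. Each $z_e$ lies in the interior of $F^+$, and therefore so does every point of $F$ other than its vertices.

Lift the vertices of $F$ to height $0$ and the points $p_e$ to height $1$. The lower faces of the lifted polytope project to a polyhedral subdivision $\mathcal C_F$ of $F^+$. It has $O(1)$ cells, and $F$ is one of them.

Let $\Sigma$ be a tetrahedron that contains every $F^+$ in its interior. The planes spanned by the facets of $\Sigma$ and by the $2$-cells of all the $\mathcal C_F$ are $O(m)$ in number, so they cut $\Sigma$ into $O(m^3)$ cells of all dimensions. Discard the cells whose relative interiors lie in the interior of some $F^+$, and take the barycentric subdivision of the remaining complex. This triangulates the complement in $\Sigma$ of the interiors of the polytopes $F^+$, using $O(m^3)$ vertices. In particular, it triangulates every cell of $\mathcal C_F$ that lies in $\partial F^+$.

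It remains to fill each $F^+$. Leave the faces of $F$ as they are; among them, only the vertices meet $\partial F^+$. Go through the other cells of $\mathcal C_F$ that do not lie in $\partial F^+$, in order of increasing dimension. Triangulate each of them by coning its boundary, which is already triangulated, from a point of its relative interior. This adds $O(m)$ vertices altogether, and it produces a triangulation of $\Sigma$ that contains $\Delta$.
\end{proof}

\begin{theorem}\label{thm:spheres}
For infinitely many $n$, there is a geometric triangulation of a tetrahedron with $n$ vertices whose weak chromatic number is at least $n^{1/55}$. The same holds for geodesic $3$-spheres.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:random} with $k=4$. By properties 1 and 2, $H_L$ has $O\big(L^{18}(\ln L)^4\big)$ edges, and by property 3, $\chi_w(H_L)\geq L/64$. By Lemmas \ref{lem:generic} and \ref{lem:extend}, the edges of $H_L$ are facets of a geometric triangulation $\Gamma$ of a tetrahedron $\Sigma$ with $O\big(L^{54}(\ln L)^{12}\big)$ vertices.

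Place $\Sigma$ in the hyperplane $x_4=1$ of $\R^4$ so that it contains $e_4=(0,0,0,1)$ in its relative interior. The cones over the facets of $\Gamma$, together with the cones spanned by $-e_4$ and the boundary triangles of $\Gamma$, generate a complete simplicial fan. Its complex is a geodesic $3$-sphere that contains $\Gamma$ and has one more vertex.

Both complexes have weak chromatic number at least $L/64$. For large $L$, both have at most $(L/64)^{55}$ vertices. Letting $L\to\infty$ completes the proof.
\end{proof}

\section{Open problems}
By Corollary \ref{cor:poly} and the upper bounds of \cite{HPPT,BDL}, the largest weak chromatic number of an $n$-vertex complex linearly embedded in $\R^3$ lies between $n^{1/12-o(1)}$ and $O(n^{1/2})$ for triangles, and between $n^{1/15-o(1)}$ and $O(n^{1/3})$ for tetrahedra. The upper bounds come from counting facets. Corollary \ref{cor:turan} shows that counting gives essentially the right answer as long as the complex is sparse.

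\begin{problem}
Do the estimates of Corollary \ref{cor:turan} hold in $\R^3$ for all $m\leq n^{2-o(1)}$? If not, for which $m$ does a linear embedding begin to force larger independent sets?
\end{problem}

The vertices added in Lemma \ref{lem:extend} far outnumber the original ones, so Theorem \ref{thm:spheres} gives no information about transversal ratios.

\begin{problem}
Is there a constant $c>0$ such that, for infinitely many $n$, some geodesic $3$-sphere with $n$ vertices has transversal ratio at least $1-n^{-c}$?
\end{problem}

Finally, Dobbins and Lee \cite{DL} conjectured that transversal ratios of $4$-polytopes come arbitrarily close to $1$. Theorem \ref{thm:spheres} suggests a quantitative question in the same direction.

\begin{problem}
Can the weak chromatic number of a simplicial $4$-polytope with $n$ vertices be as large as $n^c$ for some fixed $c>0$, or does convexity force it to be $n^{o(1)}$?
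\end{problem}

\end{document}
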